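\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\title{Blowing up Dirac's theorem in one pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lang and Sanhueza-Matamala that large
$n$-vertex graphs of minimum degree at least $(1/2+\eps)n$ have a spanning
blow-up of a cycle with almost equal clusters of logarithmic size.
The argument makes a single greedy pass through a random partition and needs
only Hoeffding's inequality and the pigeonhole principle.
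It yields clusters of size $m$ or $m+1$ for any prescribed
$m \leq (\eps/32)\log_2 n$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{blow-up} of a graph $F$ has a set of vertices, called a \emph{cluster},
for each vertex of $F$. The clusters are disjoint, and two of them are joined
completely whenever the corresponding vertices are adjacent.
By quantitative forms of the Erd\H{o}s--Stone theorem~\cite{ES46}, an edge
density slightly above the one that forces $F$ already forces a blow-up of $F$
with clusters of logarithmic size. Random graphs show that this order of
magnitude cannot be exceeded.

For spanning subgraphs, the starting point is Dirac's theorem~\cite{Dir52}, by
which minimum degree $n/2$ forces a Hamilton cycle in a graph on $n \geq 3$
vertices. With a further $\eps n$ in the degree, the Bandwidth Theorem of
B\"ottcher, Schacht and Taraz~\cite{BST09} provides spanning blow-ups of cycles
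with clusters of constant size. Lang and Sanhueza-Matamala reached the
logarithmic scale.

\begin{theorem}[{\cite[Theorem 1.1]{LS26}}]\label{thm:LS}
Given $\eps,\eta>0$, one can choose $c>0$ and $n_0$ so that the following holds.
If $G$ has $n \geq n_0$ vertices and $\delta(G) \geq (1/2+\eps)n$, then $G$ has
a spanning blow-up of a cycle in which all cluster sizes lie between
$(1-\eta)c\log n$ and $(1+\eta)c \log n$.
\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{thm:LS}.
The argument delivers a sharper statement at no extra cost.
All logarithms are to base $2$.

\begin{theorem}\label{thm:main}
For each $\eps>0$, there is $n_0$ with the following property.
Let $G$ be a graph on $n \geq n_0$ vertices with $\delta(G) \geq (1/2+\eps)n$,
and let $m$ be an integer with $1 \leq m \leq (\eps/32)\log n$.
Then $G$ has a spanning blow-up of a cycle in which every cluster has size $m$
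or $m+1$.
\end{theorem}

Theorem~\ref{thm:LS} follows with $c=\eps/32$ and $m=\lfloor c\log n\rfloor$,
since $\eta c \log n \geq 1$ for large $n$.
In particular, $c$ does not depend on $\eta$.

We know of two earlier proofs of Theorem~\ref{thm:LS}.
The original one~\cite{LS26} covers $G$ with blow-ups of small graphs of large
minimum degree, by tiling an auxiliary hypergraph with quasirandom tuples and
applying a theorem of Nikiforov~\cite{Nik08}.
Wang and Wei~\cite{WW26} recently extended the result to powers of cycles, as
conjectured in~\cite{LS26}, and can also prescribe the length of the cycle.
(We do not recover these extensions.)
They avoid quasirandomness by following DeBiasio, Faizullah and
Khan~\cite{DFK15}: a tiling is enlarged over many rounds, and its clusters
shrink in each round.
In both proofs, the cover is then joined up with a connecting lemma, whose
applications must be spread out so that no cluster loses too many vertices.

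Our proof needs neither rounds of augmentation nor a connecting lemma.
We cut $G$ into random blocks of logarithmic size and keep a small pool of
vertices aside. Each block in turn forms a complete bipartite graph with some
vertices of the pool, and repays the pool with its unused half.
The same step links each of these bipartite graphs to the previous one.

To our knowledge this exchange is new in the present context, but the other
ingredients are not.
Sorting vertices by their neighbourhoods in a small set goes back to
Erd\H{o}s and Stone~\cite{ES46} and to K\H{o}v\'ari, S\'os and
Tur\'an~\cite{KST54}, and we do so in the same way as~\cite[\S 3.1]{DFK15}.
Degree inheritance by random sets and winding around a blow-up are used
in~\cite{LS26}. Placing the last few vertices in distinct blow-ups is a feature
of both~\cite{LS26} and~\cite{WW26}.
Finally, handing leftover vertices on to the next random set is in the spirit of
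iterative absorption (see~\cite{BGKLMO20}).

It remains to understand the constant in front of the logarithm.
A construction of Wang and Wei~\cite[Proposition 1.4]{WW26} shows that it has to
tend to zero with $\eps$, and their bound suggests the following.

\begin{question}
Can $\eps/32$ be replaced by $\Omega(1/\log(1/\eps))$ in Theorem~\ref{thm:main}?
\end{question}

\section{Proof of the main result}\label{sec:main}

We deduce Theorem~\ref{thm:main} from two lemmata, which are proved in
\S\ref{sec:blocks} and \S\ref{sec:chain}.

Let $\eps$, $G$, $n$ and $m$ be as in the theorem for the rest of the paper,
and note that $\eps<1/2$. Set
\[
  k=\left\lfloor \frac{\log n}{8m}\right\rfloor, \qquad s=km
  \qquad\text{and}\qquad r=\frac{n}{(\log n)^2}.
\]
The bound on $m$ gives $k \geq 4/\eps-1 \geq 3/\eps$. Hence $k \geq 3$ and
$\eps s \geq 3m$.
Moreover, $(\log n)/16 \leq s \leq (\log n)/8$, which implies
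$e^{-\eps^2 s} \leq n^{-\eps^2/16}$, $2^{4s} \leq \sqrt n$ and
$rs \leq n/\log n$.
So if $n_0$ is large enough in terms of $\eps$, then
\begin{equation}\label{eq:large}
  e^{-\eps^2 s} \leq (r/n)^2, \qquad s2^{4s} \leq r
  \qquad\text{and}\qquad 4r+8rs \leq \eps n/2 .
\end{equation}

A set $A$ is \emph{complete} to a set $B$ if each vertex of $A$ is adjacent to
each vertex of $B$. A \emph{block} is a set of $2s$ vertices.
A vertex of $G$ is \emph{good} for a block $S$ if it has at least $(1+\eps)s$
neighbours in $S$.
The first lemma divides $G$ into a small pool $P$ and blocks for which almost
all vertices are good.

\begin{lemma}[Block partition]\label{lem:blocks}
There is a partition of $V(G)$ into a set $P$ with $3r \leq |P| \leq 4r$ and
blocks $S_1,\dots,S_t$ such that, for each $i$, all but at most $r$ vertices of
$G$ are good for $S_i$.
\end{lemma}

The second lemma turns the blocks into a cyclic chain of complete bipartite
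graphs. Indices $i$ of blocks, and of the sets $A_i$ and $B_i$, are read
modulo~$t$.

\begin{lemma}[Bipartite chain]\label{lem:chain}
Let $P,S_1,\dots,S_t$ be as in Lemma~\ref{lem:blocks}.
Then $V(G)$ has a partition into a set $Q$ with $|Q|=|P|$ and $s$-sets
$A_1,B_1,\dots,A_t,B_t$ such that, for each $i$,
\begin{enumerate}[\upshape (i)]
  \item\label{itm:complete} $B_i \subseteq S_i$ and $A_i$ is complete to $B_i$,
  and
  \item\label{itm:link} the vertices of $A_{i+1}$ are good for $S_i$ and all
  have the same neighbours in $S_i$.
\end{enumerate}
\end{lemma}

Here is how the lemmata fit together.
The set $B_i$ is half of $S_i$, and a good vertex sees more than half of $S_i$,
so it has many neighbours in $B_i$.
We can therefore wind back and forth between $A_i$ and $B_i$ in clusters of size
$m$, and then step directly from $B_i$ to $A_{i+1}$.
The same observation lets us pick up the vertices of $Q$ along the way.

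\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemmata~\ref{lem:blocks} and~\ref{lem:chain}.
Since $|S_i \sm B_i|=s$ and $\eps s \geq 3m$,
\begin{equation}\label{eq:key}
  \text{every vertex that is good for $S_i$ has at least $3m$ neighbours in
  $B_i$.}
\end{equation}

We first find a place for each vertex of $Q$.
Suppose that a vertex $v$ is good for exactly $g$ of the blocks
$S_1,\dots,S_t$. As $st \leq n/2$, we have
\[
  (1/2+\eps)n \leq \deg(v) \leq |P|+(1+\eps)st+2sg
  \leq 4r+(1+\eps)n/2+2sg .
\]
By~\eqref{eq:large}, this gives $g \geq 4r \geq |Q|$.
So we can greedily assign to each $v \in Q$ a block $S_i$ for which $v$ is good,
using no block twice.

Next, for each $i$, we partition $A_i$ into $m$-sets $A_i^1,\dots,A_i^k$ and
$B_i$ into $m$-sets $B_i^1,\dots,B_i^k$.
The partition of $A_i$ is arbitrary.
In $B_i$, we begin by choosing $B_i^k$ complete to $A_{i+1}$, which is possible
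by Lemma~\ref{lem:chain}\ref{itm:link} and~\eqref{eq:key}.
If $S_i$ is assigned to a vertex $v \in Q$, then $v$ has at least $2m$
neighbours in $B_i \sm B_i^k$, again by~\eqref{eq:key}.
In that case we choose $B_i^1$ and $B_i^2$ among these neighbours, and add $v$
to $A_i^2$. The rest of $B_i$ is partitioned arbitrarily.

Now let $\mathcal P_i$ be the sequence of clusters
\[
  A_i^1,\ B_i^1,\ A_i^2,\ B_i^2,\ \dots,\ A_i^k,\ B_i^k .
\]
Consecutive clusters of $\mathcal P_i$ are complete to each other, by
Lemma~\ref{lem:chain}\ref{itm:complete} and because a vertex added to $A_i^2$ is
adjacent to all of $B_i^1 \cup B_i^2$.
The last cluster of $\mathcal P_i$ is complete to the first cluster of
$\mathcal P_{i+1}$, also when $i=t$.
Hence the concatenation of $\mathcal P_1,\dots,\mathcal P_t$ is a blow-up of a
cycle. Its clusters partition $V(G)$, and each has size $m$ or $m+1$.
\end{proof}

\section{Tools}

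The only result that we quote is the following tail bound for sampling without
replacement~\cite[Theorem 1 and \S 6]{Hoe63}.

\begin{lemma}[Hoeffding's inequality]\label{lem:hoeffding}
Let $X$ be a subset of an $n$-set $V$, and let $S$ be a uniformly random
$\ell$-subset of $V$. Then, for every $a>0$,
\[
  \Pr\bigl(|S \cap X| \leq \ell|X|/n-a\bigr) \leq \exp(-2a^2/\ell).
\]
\end{lemma}

\section{Block partitions}\label{sec:blocks}

We take the blocks at random and move the few unsuitable ones into the pool.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Call a block \emph{faulty} if more than $r$ vertices of $G$ are not good for it.
Let $S$ be a uniformly random block.
A fixed vertex has at least $(1+2\eps)s$ neighbours in $S$ in expectation.
By Lemma~\ref{lem:hoeffding} with $\ell=2s$ and $a=\eps s$, it fails to be good
for $S$ with probability at most $e^{-\eps^2 s} \leq (r/n)^2$.
The expected number of such vertices is thus at most $r^2/n$.
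By Markov's inequality, $S$ is faulty with probability at most $r/n$.

Order $V(G)$ uniformly at random, and cut the ordering into
$\lfloor n/(2s) \rfloor$ blocks and a remainder of fewer than $2s$ vertices.
Each of these blocks is uniformly distributed, so the expected number of
vertices in faulty blocks is at most $r$.
Fix an ordering for which this number is at most $r$, and let $P$ consist of the
faulty blocks and the remainder.
Since $2s \leq r$ by~\eqref{eq:large}, we have $|P| \leq 2r$.
Move further blocks into $P$, one at a time, until $|P| \geq 3r$.
Then $|P| \leq 3r+2s \leq 4r$, and we take $S_1,\dots,S_t$ to be the remaining
blocks.
\end{proof}

\section{Bipartite chains}\label{sec:chain}

It remains to carry out the exchange.
We have no control over which vertices end up in the pool, and none is needed:
the argument uses only its size, which never changes.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
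Set $P_0=P$, and recall that $S_0=S_t$.
For $i=1,\dots,t$ in turn, we define $A_i$, $B_i$ and a new pool $P_i$ such that
$|P_i|=|P|$ and
\begin{equation}\label{eq:partition}
  A_1,B_1,\dots,A_i,B_i,\ P_i,\ S_{i+1},\dots,S_t
  \quad\text{partition } V(G).
\end{equation}

Consider step $i$.
At least $|P_{i-1}|-2r \geq r$ vertices of $P_{i-1}$ are good for both $S_{i-1}$
and $S_i$.
They have at most $2^{4s}$ different neighbourhoods in $S_{i-1} \cup S_i$.
As $r \geq s2^{4s}$, some $s$ of them have the same neighbourhood in
$S_{i-1} \cup S_i$. Let $A_i$ consist of these $s$ vertices.
Being good for $S_i$, they have at least $s$ common neighbours there, so we can
choose an $s$-set $B_i \subseteq S_i$ complete to $A_i$. Put
\[
  P_i=(P_{i-1} \sm A_i) \cup (S_i \sm B_i).
\]
The sets $A_i$, $B_i$ and $P_i$ partition $P_{i-1} \cup S_i$,
so~\eqref{eq:partition} is maintained.
The pool loses $s$ vertices and gains $s$ vertices, so $|P_i|=|P|$.

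After step $t$, set $Q=P_t$.
Part~\ref{itm:complete} holds by the choice of $B_i$, and part~\ref{itm:link} by
the choice of $A_{i+1}$.
For $i=t$, the latter was arranged in the first step, because $S_0=S_t$.
\end{proof}

\end{document}
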